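\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}}
\newtheorem*{mainagain}{Theorem \ref*{Main}}
\newtheorem*{shortagain}{Theorem \ref*{Short}}

\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Short Isomorphisms and the Homeomorphism Problem]{Short Isomorphisms and
the Homeomorphism Problem for Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scull showed that two closed hyperbolic 3-manifolds, presented by triangulations
with at most $t$ tetrahedra, can be tested for homeomorphism in time
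\[ 2^{2^{t^{O(t)}}}. \]
We give a short proof of this theorem. A folding argument shows that if the
fundamental groups are isomorphic then some isomorphism has a short description,
and the algorithm tries every description of that size. No hyperbolic structure
is ever computed. Adding a diameter estimate of Agol and Liu lowers the runtime
to $2^{2^{O(t)}}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homeomorphism problem for a class of manifolds asks for an algorithm which
reads two triangulations, promised to belong to the class, and reports whether
the underlying manifolds are the same. Our subject is the runtime of such an
algorithm for closed hyperbolic 3-manifolds. As in \cite{ScullHomeo}, manifolds
are taken to be connected and orientable, and the input is purely combinatorial.

For this class, Mostow rigidity turns the question into one about fundamental
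groups, and decidability then follows from work of Sela \cite{Sela}. Manning
\cite{Manning}, following a suggestion of Casson, showed how to compute the
hyperbolic structure, and Scott and Short \cite{ScottShort} gave a geometric
algorithm for comparing two such manifolds. Kuperberg \cite{Kuperberg} proved
that, for all closed oriented 3-manifolds, the runtime can be bounded by a tower
of exponentials of fixed but unspecified height. In the hyperbolic case Scull
made the tower explicit.

\begin{theorem}[Scull \cite{ScullHomeo}]\label{Main}
There is an algorithm whose input is a pair of closed hyperbolic 3-manifolds
$M_1,M_2$, each given by a triangulation with at most $t$ tetrahedra, and which
determines whether $M_1$ is homeomorphic to $M_2$ in time
\[ 2^{2^{t^{O(t)}}}. \]
\end{theorem}

Scull's algorithm lists subdivisions of each triangulation and their simplicial
quotients, finds the geometric ones using Poincar\'e's polyhedron theorem, and
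picks out those which triangulate the original manifold. It then compares the
results using the bound on Pachner moves due to Kalelkar and Phanse
\cite{KalelkarPhanse}. The analysis also needs a lower bound on the injectivity
radius.

We give a proof of Theorem \ref{Main} with none of these steps. In their place
is the following statement. A straight-line program is a list of words, each of
which is a generator or a product of two earlier words, and the generators we
use are the edges of a triangulation.

\begin{theorem}\label{Short}
Suppose that $M_1$ and $M_2$, as in Theorem \ref{Main}, are homeomorphic. Then
there is an isomorphism $\pi_1(M_1)\to\pi_1(M_2)$ such that, under both it and
its inverse, the image of each generator is computed by a straight-line program
of length at most
\[ 2^{2^{O(t)}}. \]
\end{theorem}

Apart from basic topology and hyperbolic geometry, the proofs of these two
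theorems use only the general facts about real polynomial equations in Theorem
\ref{Real} and the classical facts about lattices in Theorem \ref{Classical}.
The runtime we obtain is $2^{2^{2^{O(t)}}}$, which is slightly better than
Theorem \ref{Main} requires. If we also allow ourselves a theorem of Agol and Liu
\cite{AgolLiu}, the same method saves a whole exponential.

\begin{theorem}\label{Better}
The runtime in Theorem \ref{Main} can be reduced to
\[ 2^{2^{O(t)}}. \]
\end{theorem}

Several of the ideas are borrowed. Using rigidity to isolate the holonomy in the
representation variety goes back at least to \cite{Manning}, and bounds on
solutions of polynomial systems were brought to this problem in
\cite{Kuperberg}. Lemma \ref{Displacement}, and the use of a straightened
triangulation, follow Scull \cite{ScullSystole,ScullHomeo}; we prove what we
need from scratch. Detecting nontrivial group elements by solving for matrix
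representations is a familiar device (compare \cite{KuperbergKnot}), as is
compressing them by straight-line programs \cite{BabaiSzemeredi}. Our main step,
Lemma \ref{Folding}, is in the spirit of Stallings' folding \cite{Stallings} and
of Macbeath's description of a group by the overlaps of an open set
\cite{Macbeath}. We have not found that lemma, or Theorems \ref{Short} and
\ref{Better}, in the literature.

\subsection{Future Work}
Theorem \ref{Classical} holds in every dimension $n\geq 3$. For fixed $n$, our
proof of Theorem \ref{Main} therefore applies to closed hyperbolic $n$-manifolds
with only the constants changed. We do not treat cusped manifolds, since Lemma
\ref{Folding} relies on the fundamental class. Nor do we recover the other
results of \cite{ScullHomeo}, which produce a geometric triangulation.

\subsection{Outline of the Algorithm}
Read off a presentation of each fundamental group. Run through all ways of
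assigning, to each generator of either group, a program in the generators of the
other whose length obeys the bound of Theorem \ref{Short}. For each assignment,
check whether it defines a pair of mutually inverse homomorphisms, and answer
yes if any assignment passes. A check consists of instances of the word problem.
Because the groups embed in $O(3,1)$, two words are different exactly when some
representation in $O(3,1)$ distinguishes them, and this is a question about a
system of quadratic equations.

\section{Outline of the Paper}

Section \ref{SecEquations} records what we need about polynomial equations. In
Section \ref{SecRigidity} we fix presentations and find a point of $\h^3$ which
no generator moves too far. Section \ref{SecFolding} contains the folding lemma,
which builds every element of small displacement from the generators without
passing through elements of large displacement. Counting these elements gives
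Theorem \ref{Short} in Section \ref{SecShort}. In Section \ref{SecFinding} we
analyse the search and complete the proof of Theorem \ref{Main}. Section
\ref{SecBetter}, on which nothing else depends, proves Theorem \ref{Better}.

\section{Systems of Quadratic Equations}\label{SecEquations}

\begin{defn}[Quadratic System]
A quadratic system of size $N$ is a list of at most $N$ polynomial equations in
at most $N$ real variables, each of degree at most two and with integer
coefficients of absolute value at most $N$.
\end{defn}

\begin{theorem}\label{Real}
Let $V$ be the set of real solutions of a quadratic system of size $N$.
\begin{enumerate}
\item Every connected component of $V$ contains a point of norm at most
$2^{2^{O(N)}}$.
\item Whether $V$ is empty can be decided in time $2^{O(N)}$.
\end{enumerate}
\end{theorem}

Indeed, let $Q$ be an integer polynomial of degree at most $d$ in $k$ variables,
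whose coefficients have at most $\tau$ bits. Each component of its real zero set
meets a ball of radius $2^{\tau d^{O(k)}}$ about the origin
\cite[Theorem 2]{BasuRoy}, and the existence of a real zero can be decided in
$\tau^{O(1)}d^{O(k)}$ bit operations \cite[Theorem 1.1]{Renegar}. Theorem
\ref{Real} is the case where $Q$ is the sum of the squares of the equations, so
that $d=4$, $k\leq N$ and $\tau=O(\log N)$. Results of this kind go back to
Grigoriev and Vorobjov \cite{GrigorievVorobjov}.

\section{Presentations and Rigidity}\label{SecRigidity}

Let $M$ be a closed hyperbolic 3-manifold triangulated by at most $t$
tetrahedra. After two barycentric subdivisions, we may assume that the
triangulation is a simplicial complex with $O(t)$ simplices.

\begin{defn}[Edge Presentation]
Fix a spanning tree $T$ of the 1-skeleton. Let $S$ contain one letter $s_{uv}$
for each ordered pair of vertices $u,v$ which are equal or adjacent. The edge
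presentation of $\pi_1(M)$ has generators $S$ and relations
\begin{align*}
s_{uv}&=1 &&\text{if $uv$ is an edge of $T$},\\
s_{uv}s_{vw}&=s_{uw} &&\text{if $u,v,w$, not necessarily distinct, lie in a
common simplex}.
\end{align*}
Here $s_{uv}$ is the loop which follows $T$ from a base vertex to $u$, crosses
to $v$, and returns in $T$.
\end{defn}

There are $O(t)$ generators and relations. We use the same symbol for a letter
and the group element it represents. Since $s_{uu}=1$ and $s_{vu}=s_{uv}^{-1}$,
we have $1\in S=S^{-1}$.

We work in the hyperboloid model. Thus $J=\mathrm{diag}(-1,1,1,1)$, the space
$\h^3$ is the sheet of $\{x\in\R^4 : x^{\top}Jx=-1\}$ containing $o=(1,0,0,0)$,
and the group $G$ of orientation preserving isometries is the identity component
of $O(3,1)$. For $g\in G$, the top left entry of $g$ is $\cosh d(o,go)$. We write
$B(x,r)$ for an open ball in $\h^3$.

A \emph{holonomy} of $M$ is an injective homomorphism $\rho:\pi_1(M)\to G$ whose
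image $\Gamma$ is discrete and cocompact. One exists because $M$ is hyperbolic.
As $\pi_1(M)$ is torsion free, $\Gamma$ acts freely and $X=\h^3/\Gamma$ is a
closed hyperbolic 3-manifold.

\begin{theorem}\label{Classical}
The following hold.
\begin{enumerate}
\item \textup{(Mostow \cite{Mostow})} Closed hyperbolic 3-manifolds with
isomorphic fundamental groups are isometric.
\item \textup{(Calabi \cite{Calabi}, Weil \cite{Weil})} Every homomorphism
$\pi_1(M)\to G$ which is close enough to a given holonomy is conjugate to it by
an element of $G$.
\item \textup{(Kazhdan--Margulis \cite{KazhdanMargulis})} There is a constant
$v_0>0$ such that every closed hyperbolic 3-manifold has volume at least $v_0$.
\end{enumerate}
\end{theorem}

Consider the representation variety $V=\Hom(\pi_1(M),O(3,1))$. A point of $V$ is
a family of real $4\times4$ matrices $(A_s)_{s\in S}$ which satisfy
$A_s^{\top}JA_s=J$ and the relations of the edge presentation. So $V$ is the
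solution set of a quadratic system of size $O(t)$.

\begin{lemma}\label{Displacement}
There is a number $r=2^{O(t)}$, depending only on $t$, such that for every
holonomy $\rho$ of $M$ some point $x\in\h^3$ satisfies
\[ d(x,\rho(s)x)<r \qquad\text{for all } s\in S. \]
\end{lemma}

\begin{proof}
We claim that $C=\{g^{-1}\rho g : g\in G\}$ is a connected component of $V$. It
is connected because $G$ is, and it is open in $V$ by Theorem
\ref{Classical}(2), since $G$ is open in $O(3,1)$. To see that it is closed,
suppose that $g_k^{-1}\rho g_k$ converges, and put $x_k=g_ko$. For each $s\in S$
the distances $d(x_k,\rho(s)x_k)$ are bounded. If a subsequence of $(x_k)$
converged to a point at infinity, every $\rho(s)$ would therefore fix that
point, which is impossible for a cocompact lattice. So $(x_k)$ is bounded, a
subsequence of $(g_k)$ converges to some $g\in G$, and the limit
$g^{-1}\rho g$ lies in $C$. This proves the claim.

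By Theorem \ref{Real}(1), there is $g\in G$ such that all entries of all the
matrices $g^{-1}\rho(s)g$ are at most $2^{2^{O(t)}}$. For $x=go$, the top left
entry of $g^{-1}\rho(s)g$ is $\cosh d(x,\rho(s)x)$, and the lemma follows.
\end{proof}

\section{Folding a Convex Set}\label{SecFolding}

In this section we fix a holonomy and use it to identify $\pi_1(M)$ with its
image $\Gamma$. For a bounded set $U\subseteq\h^3$, let
\[ \Gamma(U)=\{\gamma\in\Gamma : \gamma U\cap U\neq\emptyset\}. \]
This set is finite and closed under inverses.

\begin{lemma}[Folding Lemma]\label{Folding}
Let $U\subseteq\h^3$ be bounded, open and convex, and suppose that $Sx\subseteq U$
for some point $x$. Then $S\subseteq\Gamma(U)$, and
\begin{enumerate}
\item the $\Gamma$-translates of $U$ cover $\h^3$;
\item the elements of $\Gamma(U)$ can be listed, without repetition, so that
each one belongs to $S$ or is a product of two earlier ones.
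\end{enumerate}
\end{lemma}

The idea is to glue $U$ to itself using only those elements which can be listed
in this way. The result already carries the fundamental class of
$X=\h^3/\Gamma$, and this forces it to be $X$.

\begin{proof}
As $1\in S$ we have $x\in U$, and so $sx\in sU\cap U$ for each $s\in S$. Hence
$S\subseteq\Gamma(U)$. Begin a list with the distinct elements of $S$. Whenever
a product of two listed elements lies in $\Gamma(U)$ and is not yet listed,
append it. The process stops at the smallest set $A$ such that
$S\subseteq A\subseteq\Gamma(U)$ and
\begin{equation}\label{Closed}
a,b\in A,\quad ab\in\Gamma(U)\quad\Longrightarrow\quad ab\in A.
\end{equation}
The set $A^{-1}$ has the same properties, so $A=A^{-1}$. For (2) we must show
that $A=\Gamma(U)$.

\medskip\noindent\textbf{The folded manifold.}
For $y,z\in U$, write $y\sim z$ if $z=ay$ for some $a\in A$. This relation is
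reflexive and symmetric. It is also transitive: if $a,b\in A$ and $y$, $by$,
$aby$ all lie in $U$, then $ab\in\Gamma(U)$, so $ab\in A$ by \eqref{Closed}. Let
$Y=U/{\sim}$. The projection $U\to X$ factors as
\[ U\xrightarrow{\ q\ }Y\xrightarrow{\ p\ }X. \]
The map $q$ is open, because the saturation of an open set $W\subseteq U$ is
$U\cap AW$. It is locally injective because $pq$ is. So $q$ is a local
homeomorphism, and hence so is $p$. The relation $\sim$ is a finite union of
graphs of isometries, so it is closed in $U\times U$; as $q$ is open, $Y$ is
Hausdorff. Thus $Y$ is a connected 3-manifold without boundary.

\medskip\noindent\textbf{A map from $M$ to $Y$.}
Let $\sigma$ be a simplex of $M$ with vertices $v_0,\ldots,v_k$, and let $u$ be
one of them. In barycentric coordinates, define
\[ f_{\sigma,u}\Big(\sum_i\lambda_iv_i\Big)
   =\Big[\sum_i\lambda_i\,s_{uv_i}x\Big], \]
where the brackets denote radial projection in $\R^4$ onto the hyperboloid. The
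image lies in the hyperbolic convex hull of $Sx$, and so in $U$. If $u'$ is
another vertex of $\sigma$, the relations give
$f_{\sigma,u'}=s_{u'u}f_{\sigma,u}$. Since $s_{u'u}\in A$, the map
$qf_{\sigma,u}$ does not depend on $u$. By choosing $u$ in a common face of two
simplices, we see that these maps fit together to give a continuous map
$f:M\to Y$.

\medskip\noindent\textbf{The map $p$ is a homeomorphism.}
The composition $pf:M\to X$ collapses $T$ to the image of $x$, and sends each
edge $uv$ to the image of the geodesic from $x$ to $s_{uv}x$. It therefore
induces the identity from $\pi_1(M)=\Gamma$ to $\pi_1(X)=\Gamma$. Both manifolds
are aspherical, so $pf$ is a homotopy equivalence. In particular $p$ is
surjective on $H_3(\,\cdot\,;\Z)$ and on $\pi_1$.

Now $H_3(X;\Z)\cong\Z$, whereas a connected noncompact 3-manifold has trivial
third homology \cite[Proposition 3.29]{Hatcher}. So $Y$ is compact, and the local
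homeomorphism $p$ is a covering map. Being $\pi_1$-surjective, it is a
homeomorphism.

\medskip
The surjectivity of $p$ is statement (1). For (2), take $\gamma\in\Gamma(U)$ and
a point $y$ with $y,\gamma y\in U$. These two points have the same image in $X$,
so the injectivity of $p$ gives $\gamma y=ay$ for some $a\in A$. As $\Gamma$ acts
freely, $\gamma=a$.
\end{proof}

\section{The Existence of a Short Isomorphism}\label{SecShort}

From now on $M_1$ and $M_2$ are as in Theorem \ref{Main}, and $S_1$ and $S_2$ are
the generating sets of their edge presentations.

\begin{defn}[Program]
A (straight-line) program of length $\ell$ over $S$ is a list of $\ell$
instructions, the $i$th of which has the form $w_i=s$ with $s\in S$, or
$w_i=w_jw_k$ with $j,k<i$. It defines words $w_1,\ldots,w_\ell$, and we say that
it computes the group element represented by $w_\ell$.
\end{defn}

\begin{defn}[Short Isomorphism]
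An isomorphism $\phi:\pi_1(M_1)\to\pi_1(M_2)$ is $L$-short if each $\phi(s)$,
$s\in S_1$, is computed by a program over $S_2$ of length at most $L$, and each
$\phi^{-1}(s)$, $s\in S_2$, is computed by a program over $S_1$ of length at most
$L$.
\end{defn}

Lemma \ref{Folding}(2) says that every element of $\Gamma(U)$ is computed by a
program of length at most $|\Gamma(U)|$, so it remains to count.

\begin{lemma}\label{Counting}
Let $\Gamma$ be the image of a holonomy, let $X=\h^3/\Gamma$, and let
$y,z\in\h^3$ and $R\geq0$. The number of $\gamma\in\Gamma$ with
$d(y,\gamma z)\leq R$ is at most
\[ \frac{2}{v_0}\,e^{2(R+\diam X)}. \]
\end{lemma}

\begin{proof}
The Dirichlet domain $D$ centred at $z$ has volume at least $v_0$ and lies within
distance $\diam X$ of $z$. The translates $\gamma D$ in question have disjoint
interiors and lie within distance $R+\diam X$ of $y$. Finally, a ball of radius
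$a$ has volume $\pi(\sinh 2a-2a)\leq 2e^{2a}$.
\end{proof}

\begin{shortagain}
If $M_1$ and $M_2$ are homeomorphic, then there is an $L$-short isomorphism
between their fundamental groups with $L=2^{2^{O(t)}}$.
\end{shortagain}

\begin{proof}
As the groups are isomorphic, we can choose holonomies $\rho_1,\rho_2$ with the
same image $\Gamma$. Let $r$ and $x_1,x_2$ be given by Lemma \ref{Displacement},
so that $\rho_i(S_i)x_i\subseteq B(x_i,r)$. By Lemma \ref{Folding}(1), the
translates of $B(x_1,r)$ cover $\h^3$. Hence $X=\h^3/\Gamma$ has diameter at most
$2r$, and $\gamma x_2\in B(x_1,r)$ for some $\gamma\in\Gamma$. Replacing $\rho_2$
by $\gamma\rho_2\gamma^{-1}$ and $x_2$ by $\gamma x_2$, we may assume that
\begin{equation}\label{Together}
P:=\rho_1(S_1)x_1\cup\rho_2(S_2)x_2\subseteq B(x_1,2r).
\end{equation}

Let $U$ be any bounded open convex set containing $P$. Lemma \ref{Folding}
applies to $U$ for both manifolds. It shows that $\Gamma(U)$ contains
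$\rho_1(S_1)$ and $\rho_2(S_2)$, and that each of its elements is computed by
programs of length at most $|\Gamma(U)|$ over either generating set. Therefore
\begin{equation}\label{IsShort}
\rho_2^{-1}\rho_1\ \text{ is a $|\Gamma(U)|$-short isomorphism.}
\end{equation}
Take $U=B(x_1,2r)$. Every element of $\Gamma(U)$ moves $x_1$ by less than $4r$,
so Lemma \ref{Counting} gives $|\Gamma(U)|\leq 2e^{12r}/v_0=2^{2^{O(t)}}$.
\end{proof}

\section{Finding the Isomorphism}\label{SecFinding}

We first solve the word problem, for words given by programs. The faithful
representation is used only through the fact that it exists.

\begin{lemma}\label{WordProblem}
Given the edge presentation of $\pi_1(M)$, a program of length $\ell$ over $S$
and two indices $m,n\leq\ell$, we can decide whether $w_m=w_n$ in $\pi_1(M)$ in
time $2^{O(t+\ell)}$.
\end{lemma}

\begin{proof}
Start with the quadratic system in the matrices $A_s$ which defines the
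representation variety $V$. Introduce further unknown $4\times4$ matrices
$W_1,\ldots,W_\ell$ and $Z$. For each instruction add the corresponding equation
$W_i=A_s$ or $W_i=W_jW_k$, and finally add
\[ \tr\big(Z(W_m-W_n)\big)=1. \]
The result is a quadratic system of size $O(t+\ell)$. It has a solution exactly
when some representation in $V$ takes different values on $w_m$ and $w_n$. Since
$V$ contains a faithful representation, this happens exactly when $w_m\neq w_n$
in $\pi_1(M)$. Now apply Theorem \ref{Real}(2).
\end{proof}

\begin{lemma}\label{Search}
Given $M_1$, $M_2$ and an integer $L\geq t$, we can decide whether an $L$-short
isomorphism exists in time $2^{O(L^3)}$.
\end{lemma}

\begin{proof}
A \emph{candidate} assigns a program over $S_2$ to each $s\in S_1$, and a program
over $S_1$ to each $s\in S_2$, all of length at most $L$. It consists of $O(tL)$
instructions with $O(L^2)$ possibilities for each, so there are
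$2^{O(tL\log L)}$ candidates. Write $\phi(s)$ for the last word of the program
assigned to $s\in S_1$, and $\psi(s)$ for that assigned to $s\in S_2$. Extend
$\phi$ and $\psi$ to words letter by letter. They define mutually inverse
homomorphisms if and only if
\begin{itemize}
\item $\phi(a)=\phi(b)$ in $\pi_1(M_2)$ for every relation $a=b$ of
$\pi_1(M_1)$;
\item $\phi(\psi(s))=s$ in $\pi_1(M_2)$ for every $s\in S_2$;
\item the same two conditions hold with the roles of the manifolds exchanged.
\end{itemize}

These are $O(t)$ equalities. All the words in the first two conditions occur in
a single program over $S_2$ of length $O(tL)$, built as follows. Concatenate the
programs for the words $\phi(s)$, $s\in S_1$. Follow them with the programs for
the words $\psi(s)$, $s\in S_2$, reading each letter $s'\in S_1$ as a reference
to the line $\phi(s')$. Then append $O(t)$ lines for the letters of $S_2$ and the
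products $\phi(s_{uv})\phi(s_{vw})$, with a letter $s_{uu}\in S_2$ standing for
the identity. The third condition is symmetric.

By Lemma \ref{WordProblem}, each candidate can be tested in time $2^{O(tL)}$.
Testing them all takes time $2^{O(tL\log L)}\leq 2^{O(L^3)}$.
\end{proof}

\begin{mainagain}
Whether $M_1$ is homeomorphic to $M_2$ can be determined in time
\[ 2^{2^{2^{O(t)}}}\leq 2^{2^{t^{O(t)}}}. \]
\end{mainagain}

\begin{proof}
Fix a positive integer $c$, independent of the input, such that Theorem
\ref{Short} holds with $L=2^{2^{ct}}$. Run the algorithm of Lemma \ref{Search}
with this value of $L$. If it finds an isomorphism, the manifolds are
homeomorphic by Theorem \ref{Classical}(1). If it does not, they are not
homeomorphic, by Theorem \ref{Short}. The time taken is
$2^{O(L^3)}=2^{2^{2^{O(t)}}}$.
\end{proof}

\section{Removing an Exponential}\label{SecBetter}

The ball used in Section \ref{SecShort} is much larger than necessary, since the
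convex hull of finitely many points of $\h^3$ is thin. To take advantage of this
we need a better bound on the diameter. The following improves an earlier
estimate of White \cite{White}.

\begin{theorem}[Agol--Liu \cite{AgolLiu}]\label{Diameter}
There is a constant $K$ with the following property. If $X$ is a closed
hyperbolic 3-manifold and $\pi_1(X)$ has a presentation whose relators
$r_1,\ldots,r_m$ all have length at least two, then
\[ \diam X\leq K\sum_{j=1}^m(|r_j|-2). \]
\end{theorem}

The edge presentation has $O(t)$ relators of length at most three. After
repeatedly deleting generators which are killed by a relator of length one, and
discarding empty relators, we may apply the theorem to get $\diam X=O(t)$.

\begin{proof}[Proof of Theorem \ref{Better}]
Suppose that $M_1$ and $M_2$ are homeomorphic, and keep the notation of the proof
of Theorem \ref{Short}. Let $E$ be the union of the geodesic segments from $x_1$
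to the points of $P$. By \eqref{Together}, there are $O(t)$ segments, each of
length less than $2r$.

If $y$ and $z$ lie within distance $a$ of points $y',z'\in E$, then the segment
$[y,z]$ lies within distance $a+1$ of $E$. Indeed, it lies within $a$ of
$[y',z']$ by convexity of the metric, and $[y',z']$ lies within $1$ of
$[x_1,y']\cup[x_1,z']\subseteq E$ because triangles in $\h^3$ are $1$-thin. By
Carath\'eodory's theorem in the Klein model, each point of the convex hull of $P$
lies in a possibly degenerate tetrahedron with vertices in $P$, and hence on a
segment joining two opposite edges of it. Applying the previous observation twice
shows that the hull lies within distance $2$ of $E$.

Let $U$ be the open $1$-neighbourhood of the hull. It is bounded and convex, and
it is covered by $k=O(tr)$ balls of radius $4$, with centres $z_1,\ldots,z_k$
spaced along $E$. If $\gamma\in\Gamma(U)$, then $d(z_i,\gamma z_j)\leq 8$ for
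some $i$ and $j$. Lemma \ref{Counting} now gives
\[ |\Gamma(U)|\leq k^2\cdot\frac{2}{v_0}\,e^{2(8+\diam X)}=2^{O(t)}. \]
By \eqref{IsShort}, there is a $2^{O(t)}$-short isomorphism. The algorithm of
Section \ref{SecFinding} thus remains correct with $L=2^{c't}$ for a suitable
constant $c'$, and it then runs in time $2^{O(L^3)}=2^{2^{O(t)}}$.
\end{proof}

\end{document}
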